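\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Trace reconstruction with $\exp(O(n^{1/3}))$ samples by an explicit kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Trace reconstruction asks for the recovery of a string $x\in\{0,1\}^n$ from independent random
subsequences, each formed by deleting every bit with probability $q$. Nazarov and Peres, and
independently De, O'Donnell and Servedio, showed that $\exp(O(n^{1/3}))$ such subsequences suffice.
Their proofs rest on a complex-analytic lower bound for polynomials on short arcs. We give a short,
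self-contained proof that needs no such bound. The bits are read off from left to right by
thresholding explicit linear statistics. The weights come from the formula $\sin r/r$ for the average
of a plane wave over a sphere, and the errors are controlled by Chebyshev's inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $x=(x_0,\dots,x_{n-1})\in\{0,1\}^n$ be an unknown string. The deletion channel keeps each bit of
$x$ with probability $p=1-q$, independently of the others, and outputs the surviving bits in order,
with no record of where they came from. The output $\wt X$ is called a \emph{trace}. We append zeros to
it, so that $\wt X=(\wt X_0,\dots,\wt X_{n-1})$. An observer who knows $n$ and $q$ receives $T$
independent traces of $x$ and must produce a guess $\wh X$. How large must $T$ be for the guess to be
right with high probability, whatever $x$ is?

We give a new proof of the following theorem of Nazarov and Peres~\cite{NP17} and De, O'Donnell and
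Servedio~\cite{DOS19}.

\begin{theorem}\label{thm:main}
Let $0\le q<1$ and $0<\delta<1$. There is a constant $C=C(q,\delta)$ such that, for every $n\ge1$ and
every $T\ge\exp(Cn^{1/3})$, some function $\wh X$ of $T$ independent traces satisfies
$\P_x[\wh X=x]\ge1-\delta$ for all $x\in\{0,1\}^n$.
\end{theorem}

The earlier proofs show that any two strings can be told apart. Their hard step is that a nonzero
polynomial with coefficients in $\{-1,0,1\}$ cannot be too small throughout a short arc of the unit
circle. We remove this step. For each $m$ we write down one statistic, the same for all $x$, whose mean
equals $x_m$ up to an error below $1/2$ once the contribution of $x_0,\dots,x_{m-1}$ is subtracted.
The proof uses no maximum principle, subharmonicity or contour integration, and it makes no comparisons
between candidate strings.

Sections~\ref{sec:proof} and~\ref{sec:lemmas} contain the whole proof. The only results they quote are
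Chebyshev's inequality and Archimedes' theorem on the sphere. Section~\ref{sec:more} records two
by-products, one of which is the arc inequality itself.

\subsection{Related work}\label{sec:related}

\begin{itemize}
\item
The closest works are \cite{NP17} and~\cite{DOS19}. From them we take the generating function identity
(Lemma~\ref{lem:identity}, proved again below), the estimate~\eqref{eq:w}, and the balancing of $L$
against $n/L^2$ that produces the exponent $1/3$. Both papers also show that this exponent is optimal
for methods that, like ours, use only the means of single bits.

\item
The arc inequality is due to Borwein and Erd\'elyi~\cite{BE97}. Nazarov and Peres quote it, and prove
by the maximum principle a weaker form that costs a logarithmic factor in the exponent. Estimates without
this loss are proved directly in~\cite{DOS19}, using Mahler measure, and by Hartung, Holden and
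Peres~\cite{HHP18}, using harmonic measure. These arguments apply subharmonicity to the logarithm of the
modulus of the polynomial on an auxiliary domain, and must control a singular integral over its boundary.

\item
Holenstein, Mitzenmacher, Panigrahy and Wieder~\cite{HMPW08} recovered $x$ from left to right using
single-bit means, with $\exp(\wt O(n^{1/2}))$ traces. Linear estimators with small bias and controlled
coefficients are also the basis of work on population recovery~\cite{DRWY12,MS13}.

\item
The idea of isolating the first term of a bounded sequence by a test function $f$ with
$f(0)>\sum_{k\ge1}|f(k)|$ comes from Borwein, Erd\'elyi and K\'os~\cite{BEK99}; see also Krasikov and
Roditty~\cite{KR97}. There the sum is finite and $f$ is a polynomial of low degree. Our test function has
low frequencies instead. It is built from $\sin\sqrt{u^2-b^2}\big/\sqrt{u^2-b^2}$, which is well known as
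the Fourier transform of the Kaiser--Bessel window~\cite{KS80}. The spherical mean~\eqref{eq:sphere} is
classical too. What is new here, as far as we know, is their use to decode the deletion channel and to
prove the arc inequality.

\item
Statistics of several bits give better bounds. Chase~\cite{Chase21} obtained $\exp(\wt O(n^{1/5}))$.
Burudgunte, Valiant and Wang~\cite{BVW26} recently obtained a quasipolynomial bound, which is sharpened
in the preprint~\cite{OAI26}. These results imply Theorem~\ref{thm:main}, but their proofs are much
longer, and the induction in~\cite{BVW26} starts from a refinement of the single-bit estimate.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use two identities, both proved in the next section. The first, from \cite{NP17,DOS19}, describes
what the channel does to generating functions.

\begin{lemma}\label{lem:identity}
If $\wt X$ is a trace of $x$, then for every $w\in\mathbb C$,
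\[
\E\Bigl[\,\sum_{j=0}^{n-1}\wt X_j\,w^j\Bigr]=p\sum_{k=0}^{n-1}x_k\,(pw+q)^k .
\]
\end{lemma}

For real $\theta$, put $w_\theta=(e^{i\theta}-q)/p$. By the lemma, $p^{-1}\sum_j\wt X_jw_\theta^{\,j}$
is an unbiased estimator of $\sum_kx_ke^{ik\theta}$. It has moderate size when $\theta$ is small, because
\begin{equation}\label{eq:w}
|w_\theta|^2=1+\frac{2q(1-\cos\theta)}{p^2}\le1+\frac{q\theta^2}{p^2}\le e^{\theta^2/p^2}.
\end{equation}
So we can estimate $\sum_kg(k-m)x_k$ whenever the kernel $g$ is a mixture of low frequencies. The second
identity supplies such a kernel. In it, $\sin r/r$ stands for
$\sum_{\ell\ge0}(-r^2)^\ell/(2\ell+1)!$, which depends only on $r^2$ and is real when $r^2$ is real.
We write $\E_*$ for expectation over auxiliary random variables, which are unrelated to the channel.

\begin{lemma}\label{lem:kernel}
For every $L>0$ there is a random pair $(\Theta,W)\in\mathbb R\times\mathbb C$ with $|\Theta|\le4/L$ and
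$|W|\le e^{4L}$ such that, for all real $s$,
\[
g(s):=\E_*\bigl[We^{is\Theta}\bigr]=\Bigl(\frac{\sin r}{r}\Bigr)^4,
\qquad\text{where}\quad r^2=2s+\frac{s^2}{L^2}.
\]
\end{lemma}

For $s>0$ the number $r$ is real and $r^2\ge2s$, so $0\le g(s)\le1/(4s^2)$. Thus
\begin{equation}\label{eq:tail}
g(0)=1\qquad\text{and}\qquad\sum_{s=1}^\infty g(s)\le\frac{\pi^2}{24}<\frac12 .
\end{equation}
For $-2L^2<s<0$ the number $r$ is imaginary, and $g(s)$ can be exponentially large. This does no harm,
since these values will only multiply bits that have already been recovered.

\subsection{Proof of Theorem~\ref{thm:main} from the two identities}

Take $L=n^{1/3}$. For $0\le m<n$, define a statistic of one trace by
\[
S_m=\sum_{j=0}^{n-1}h_{m,j}\,\wt X_j,
\qquad\text{where}\quad
h_{m,j}=\frac1p\,\operatorname{Re}\,\E_*\bigl[We^{-im\Theta}\,w_\Theta^{\,j}\bigr].
\]
The weights $h_{m,j}$ are deterministic and do not depend on $x$. By the two lemmas,
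\begin{equation}\label{eq:mean}
\E S_m=\operatorname{Re}\,\E_*\Bigl[We^{-im\Theta}\sum_{k=0}^{n-1}x_ke^{ik\Theta}\Bigr]
=\sum_{k<m}g(k-m)\,x_k+x_m+b_m,
\end{equation}
where $b_m=\sum_{m<k<n}g(k-m)x_k$ lies in $[0,1/2)$ by~\eqref{eq:tail}. By \eqref{eq:w} and the bounds on
$\Theta$ and $W$,
\[
|S_m|\le M:=\frac np\exp\Bigl(4L+\frac{8n}{p^2L^2}\Bigr)
=\frac np\exp\bigl((4+8p^{-2})\,n^{1/3}\bigr).
\]

Let $\overline S_m$ be the average of $S_m$ over the $T$ traces. Its variance is at most $M^2/T$. By
Chebyshev's inequality and a union bound, with probability at least $1-16nM^2/T$ we have
\begin{equation}\label{eq:good}
|\overline S_m-\E S_m|<1/4\qquad\text{for all }0\le m<n .
\end{equation}
For $m=0,1,\dots,n-1$ in turn, set
\begin{equation}\label{eq:decoder}
\wh X_m=1\quad\text{if}\quad\overline S_m-\sum_{k<m}g(k-m)\,\wh X_k\ \ge\ \frac34,
\qquad\text{and}\quad\wh X_m=0\quad\text{otherwise.}
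\end{equation}
Suppose that \eqref{eq:good} holds and that $\wh X_k=x_k$ for all $k<m$. By~\eqref{eq:mean}, the quantity
tested in~\eqref{eq:decoder} differs from $x_m+b_m$ by less than $1/4$. It is therefore above $3/4$ if
$x_m=1$ and below $3/4$ if $x_m=0$, so $\wh X_m=x_m$. By induction, \eqref{eq:good} implies $\wh X=x$.

Hence $\P_x[\wh X=x]\ge1-\delta$ as soon as
\[
T\ \ge\ \frac{16nM^2}{\delta}=\frac{16n^3}{p^2\delta}\exp\bigl((8+16p^{-2})\,n^{1/3}\bigr).
\]
Since $n^3\le\exp(9n^{1/3})$, the constant $C=17+16p^{-2}+\log\bigl(16/(p^2\delta)\bigr)$ works for all
$n\ge1$. \hfill$\Box$

\section{Proofs of the polynomial identity and the kernel formula}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Let $R_k$ be the indicator that $x_k$ is kept. If it is kept, it lands in position $R_0+\dots+R_{k-1}$, so
\[
\sum_{j=0}^{n-1}\wt X_j\,w^j=\sum_{k=0}^{n-1}x_k\,R_k\prod_{\ell<k}w^{R_\ell}.
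\]
Take expectations, using independence, $\E R_k=p$ and $\E w^{R_\ell}=pw+q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Let $(\xi_1,\xi_2,\xi_3)$ be a uniform point on the unit sphere in $\mathbb R^3$. Archimedes' theorem says
that its inner product with any fixed unit vector is uniform on $[-1,1]$. So for real $\alpha$ and $\beta$,
\begin{equation}\label{eq:sphere}
\E_*\,e^{i(\alpha\xi_1+\beta\xi_2)}=\frac12\int_{-1}^1e^{iru}\,du=\frac{\sin r}{r},
\qquad\text{where}\quad r^2=\alpha^2+\beta^2 .
\end{equation}
For fixed $\alpha$, the two ends of~\eqref{eq:sphere} are everywhere convergent power series in $\beta$.
They agree for real $\beta$, so they have the same coefficients and agree for complex $\beta$ as well. Choose
\[
\alpha=L+s/L,\qquad\beta=iL,\qquad\text{so that}\quad r^2=2s+s^2/L^2 .
\]
Let $(U,V)$ be the sum of four independent copies of $(\xi_1,\xi_2)$. Then $|U|,|V|\le4$ and
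\[
\Bigl(\frac{\sin r}{r}\Bigr)^4=\E_*\,e^{i(\alpha U+\beta V)}=\E_*\bigl[e^{L(iU-V)}\,e^{isU/L}\bigr].
\]
Take $\Theta=U/L$ and $W=e^{L(iU-V)}$.
\end{proof}

\section{The arc inequality and the dependence on $q$}\label{sec:more}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{The arc inequality.}
Let $A(z)=\sum_{k\ge m}a_kz^k$ be a polynomial with $|a_m|=1$ and $|a_k|\le1$ for all $k$. For any $L>0$,
Lemma~\ref{lem:kernel} and~\eqref{eq:tail} give
\[
\frac12<\Bigl|\sum_{k\ge m}a_k\,g(k-m)\Bigr|
=\Bigl|\E_*\bigl[We^{-im\Theta}A(e^{i\Theta})\bigr]\Bigr|
\le e^{4L}\max_{|\theta|\le4/L}|A(e^{i\theta})| .
\]
Replacing $L$ by $4L/\pi$ yields $\max_{|\theta|\le\pi/L}|A(e^{i\theta})|>\frac12e^{-16L/\pi}$. This is the
case of the Borwein--Erd\'elyi theorem that is quoted in~\cite{NP17}, with explicit constants.

\medskip
\noindent\textbf{The dependence on $q$.}
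Let $0<q<1$, and define $S_m$ as before with an arbitrary $L>0$. Put $\rho=1+16q/(p^2L^2)$, so that
$|w_\Theta|^2\le\rho$ by~\eqref{eq:w}. If $N$ is the number of bits kept, then $\wt X_j=0$ for $j\ge N$, and
so $|S_m|\le(n/p)\,e^{4L}\rho^{N/2}$. Since $N$ is binomial with parameters $n$ and $p$,
\[
\E S_m^2\le\frac{n^2}{p^2}\,e^{8L}(q+p\rho)^n\le\frac{n^2}{p^2}\exp\Bigl(8L+\frac{16qn}{pL^2}\Bigr).
\]
Take $L=(4qn/p)^{1/3}$ and use this bound in place of $M^2$. The decoder~\eqref{eq:decoder} then succeeds
with probability at least $1-\delta$ whenever
\[
T\ \ge\ \frac{16n^3}{p^2\delta}\,\exp\bigl(12\,(4qn/p)^{1/3}\bigr).
\]
This one formula contains both of the exponents found in~\cite{DOS19}: $(qn)^{1/3}$ for small $q$, and
$(n/p)^{1/3}$ for small $p$.

\end{document}
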